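\documentclass[article,a4paper,oneside,11pt]{memoir}

\counterwithout{section}{chapter}
\setsecnumdepth{subsection}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\F}{\mathbb F}
\newcommand{\Coim}{\overline{\mathrm{Im}}\,}
\newcommand{\load}{\operatorname{load}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}

\title{The sharp degree threshold for packing separable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $w(\rho)=1+\frac{1-\rho}{\rho}\ln(1-\rho)$. Consider graphs of order at
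  most $n$ and maximum degree at most $\Delta$, each of which falls into
  components of order at most $\Delta^{-C}n$ when a $\Delta^{-C}$-fraction of
  its vertices is removed, where $C=C(\epsilon)$. We prove that any such graphs
  with at most $\rho\binom n2$ edges in total pack into $K_n$ if
  $\rho\leq 1-\epsilon$ and $\Delta w(\rho)\leq(2-\epsilon)\ln n$. For
  $\Delta=n^{o(1)}$ this fails as soon as $\Delta w(\rho)\geq(2+\epsilon)\ln n$.
  In particular, nearly perfect packings exist up to maximum degree $2\ln n$,
  and the constant $2$ is optimal. This improves a theorem of Ferber, Lee, and
  Mousset, in which $\Delta$ is a constant.

  The proof combines a planting argument with a spatially coupled packing
  procedure.
\end{abstract}

\section{Introduction}

We say that graphs $G_1,\dotsc,G_t$ \emph{pack} into a graph $G$ if there are
embeddings $f_i\colon G_i\to G$ such that no edge of $G$ is used by two of them.
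The collection of these embeddings is a \emph{packing}. When $G=K_n$, we call
$(e(G_1)+\dotsb+e(G_t))/\binom n2$ its \emph{density}. A packing of density $1$
is \emph{perfect}.

Perfect packings of copies of one fixed graph were settled for large $n$ by
Wilson~\cite{wilson}. Much of the work on graphs whose order is comparable to
$n$ was prompted by the Tree Packing Conjecture~\cite{gl}, according to which
trees of orders $1,\dotsc,n$ always pack into $K_n$. Böttcher, Hladk\'y, Piguet,
and Taraz~\cite{bhpt} showed that nearly spanning trees of bounded degree can be
packed with density $1-\epsilon$. Messuti, Rödl, and Schacht~\cite{mrs} extended
this to graphs with small separators.

\begin{definition}[separable]
  A graph $G$ is \emph{$(\delta,K)$-separable} if it has a set $S$ of at most
  $\delta v(G)$ vertices such that all components of $G-S$ have order at most
  $K$. A family is \emph{separable} if for each $\delta>0$ its members are
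  $(\delta,K)$-separable for a common $K$.
\end{definition}

Ferber, Lee, and Mousset then allowed the graphs to be spanning.

\begin{theorem}[Ferber, Lee, and Mousset~\cite{flm}]\label{thm:flm}
  Fix $\epsilon>0$, an integer $\Delta$, and a separable family $\mathcal G$.
  If $n$ is large, then any members of $\mathcal G$ with order at most $n$,
  maximum degree at most $\Delta$, and at most $(1-\epsilon)\binom n2$ edges in
  total pack into $K_n$.
\end{theorem}

Kim, Kühn, Osthus, and Tyomkyn~\cite{kkot} removed the separability assumption.
Ferber and Samotij~\cite{fs} packed trees of unbounded degree. For complete
hosts, these results are contained in the following theorem.

\begin{theorem}[Allen, Böttcher, Hladk\'y, and Piguet~\cite{abhp}]\label{thm:abhp}
  For all $\epsilon>0$ and $D$ there is $c>0$ such that, for large $n$, any
  $D$-degenerate graphs with order at most $n$, maximum degree at most
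  $cn/\ln n$, and at most $(1-\epsilon)\binom n2$ edges in total pack into
  $K_n$.
\end{theorem}

In all these results the \emph{average} degree of the graphs is bounded. The
authors of~\cite{abhp} raise the question of degeneracy that grows with $n$, for
which their theorem allows only a very slowly growing function. For arbitrary
$D$, Bollobás, Kostochka, and Nakprasit~\cite{bkn} pack $n/(1500D^2)$ graphs of
degeneracy $D$ and maximum degree at most $n/(1000D\ln n)$, which gives density
$O(1/D)$.

We determine asymptotically how the attainable density depends on the degrees of
separable graphs. The answer involves the function
\[ w(\rho):=\int_0^1-\ln(1-\rho x)\,dx=1+\frac{1-\rho}{\rho}\ln(1-\rho)
   =\sum_{j\geq1}\frac{\rho^j}{j(j+1)} . \]
It is increasing and convex on $[0,1]$, with $\rho/2\leq w(\rho)\leq\rho$ and
$w(1)=1$. The \emph{maximum average degree} of a graph is the largest average
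degree of any of its subgraphs. Our main result is the following.

\begin{theorem}\label{thm:main}
  For every $\epsilon>0$ there is $C$ such that the following holds for all
  sufficiently large $n$. Let $\Delta\geq2$ be an integer, let
  $0<\rho\leq1-\epsilon$, and let $d$ satisfy
  \[ d\cdot w(\rho)\leq(2-\epsilon)\ln n. \]
  Let $G_1,\dotsc,G_t$ be $(\Delta^{-C},\Delta^{-C}n)$-separable graphs of order
  at most $n$, maximum degree at most $\Delta$, and maximum average degree at
  most $d$. If $e(G_1)+\dotsb+e(G_t)\leq\rho\binom n2$, then $G_1,\dotsc,G_t$
  pack into $K_n$.
\end{theorem}

Here $\Delta$, $d$, and $\rho$ may depend on $n$, and one can always take
$d=\Delta$. For constant $\Delta$ we recover Theorem~\ref{thm:flm}. The
inequality between $d$ and $\rho$ cannot be relaxed, even for very small graphs.

\begin{theorem}\label{thm:lower}
  For every $\epsilon>0$ and all sufficiently large $n$ the following holds. If
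  an integer $\Delta\leq n^{1/3}$ and $\rho\in(0,1]$ satisfy
  $\Delta w(\rho)\geq(2+\epsilon)\ln n$, then there are graphs of order
  $\Delta^2$ and maximum degree at most $\Delta$, with at most $\rho\binom n2$
  edges in total, that do not pack into $K_n$.
\end{theorem}

Since $w(1-\epsilon)\leq1-\epsilon$ and $w(\rho)\to1$ as $\rho\to1$, the two
theorems locate the degree at which nearly perfect packings cease to be
guaranteed.

\begin{corollary}\label{cor:2ln}
  For every $\epsilon>0$ there is $C$ such that, for large $n$, any
  $((\ln n)^{-C},n(\ln n)^{-C})$-separable graphs with order at most $n$,
  maximum degree at most $2\ln n$, and at most $(1-\epsilon)\binom n2$ edges in
  total pack into $K_n$. This statement is false if $2$ is replaced by a larger
  constant.
\end{corollary}

The corollary applies to arbitrary graphs of maximum degree $2\ln n$ on at most
$n(\ln n)^{-C}$ vertices, including expanders. It also applies to spanning
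graphs of this maximum degree whose bandwidth or treewidth is smaller than $n$
by a suitable power of $\ln n$. For instance, $K_n$ contains $(1-o(1))n/(2k)$
edge-disjoint $k$-th powers of Hamilton cycles whenever $k\leq\ln n$. For larger
degrees, the two theorems and the convexity of $w$ give the following.

\begin{corollary}
  Fix $c\in(0,1)$ and let $2\ln n\leq\Delta=n^{o(1)}$. The largest density up to
  which all collections of $(n^{-c},n^{1-c})$-separable graphs of order at most
  $n$ and maximum degree at most $\Delta$ pack into $K_n$ is
  $(1+o(1))\,w^{-1}(2\ln n/\Delta)$. If $\Delta/\ln n\to\infty$, then this is
  $(4+o(1))\ln n/\Delta$.
\end{corollary}

The threshold has a simple heuristic explanation. An edge placed at random when
a fraction $x$ of $K_n$ is occupied avoids the earlier edges with probability
$1-x$, so we may say that it costs $-\ln(1-x)$. The average cost of an edge is
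then $w(\rho)$. Each vertex has to pay for $d/2$ edges, and the choice of its
image is worth $\ln n$. The difficulty is that a procedure which fills $K_n$
evenly makes the last graphs pay $\ln(1/\epsilon)$ per edge, far more than the
average. We therefore fill different parts of $K_n$ at different times, so that
every vertex sees the same mixture of cheap and expensive edges.

This idea is borrowed from \emph{spatial coupling} in coding
theory~\cite{fz,kru}. To embed a single graph, we use the planting argument from
the work on sunflowers and thresholds~\cite{alwz,fknp}, in the Bayesian form of
Mossel, Niles-Weed, Sun, and Zadik~\cite{mnsz}. The plan of packing the
components first and completing them with reserved edges comes
from~\cite{mrs,flm}, and our last phase uses switchings in the manner of Sauer
and Spencer~\cite{ss}.

Theorem~\ref{thm:main} leaves some questions open. Its hypotheses force
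$\Delta\leq n^{1/C}$, so it does not contain Theorem~\ref{thm:abhp}. More
importantly, our method needs to confine each component to a small part of the
host graph, and we have not been able to handle spanning expanders. We expect
that they have the same threshold.

\begin{conjecture}
  Corollary~\ref{cor:2ln} holds without the assumption of separability.
\end{conjecture}

We mention some further related work. The Tree Packing Conjecture was proved for
large $n$ for trees of bounded degree in~\cite{jkko} and for trees of maximum
degree $cn/\ln n$ in~\cite{abchpt}. Separable graphs of bounded degree were
packed into dense regular graphs in~\cite{ckko}. Logarithmic factors also arise
when only two graphs are packed: see Bollobás, Janson, and Scott~\cite{bjs} for
random graphs, and Kang, Kim, and Zhang~\cite{kkz} for graphs of small
fractional chromatic number.

\subsection*{Notation}
We write $[n]=\{1,\dotsc,n\}$ and $(N)_b=N(N-1)\dotsm(N-b+1)$. The set of
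vertices of $G$ with a neighbour in $S$ is $N_G(S)$. For an embedding $f$ into
$K_n$, the set of vertices of $K_n$ outside its image is $\Coim f$. A
\emph{$p$-random subset} contains each element independently with probability
$p$. We use a.a.s.\ to mean with probability tending to $1$ as $n\to\infty$.

\section{Preliminaries}

We begin with two probabilistic inequalities.

\begin{lemma}[Chernoff, see~\cite{hoeffding}]\label{lemma:chernoff}
  Let $Z$ be a sum of independent random variables with values in $[0,B]$, and
  let $0<\delta\leq1$. If $\e Z\leq\nu$, then
  $\pr[Z\geq(1+\delta)\nu]\leq\exp(-\delta^2\nu/(3B))$. If $\e Z\geq\nu$, then
  the same bound holds for $\pr[Z\leq(1-\delta)\nu]$. Both statements hold with
  $B=1$ for hypergeometric $Z$.
\end{lemma}

We also note that such a sum has variance at most $B\cdot\e Z$. For
distributions $\nu,\nu'$ on a finite set, let
$D(\nu\|\nu')=\sum_x\nu(x)\ln(\nu(x)/\nu'(x))$.

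\begin{lemma}[Marton~\cite{marton}]\label{lemma:marton}
  Let $\Omega$ be a finite set, let $\nu$ be a distribution on $\Omega^b$, and
  let $\nu'$ be the uniform distribution on $\Omega^b$. Then $\nu$ and $\nu'$
  can be coupled so that the expected number of coordinates in which the two
  samples differ is at most $\sqrt{bD(\nu\|\nu')/2}$.
\end{lemma}

The average degree enters the proof through an orientation.

\begin{lemma}[Hakimi~\cite{hakimi}]\label{lemma:hakimi}
  A graph of maximum average degree at most $d$ has an orientation in which all
  out-degrees are at most $\lceil d/2\rceil$.
\end{lemma}

For an odd prime $Q$, equip $\F_Q^h\times\F_Q^h$ with the symplectic form
\[ \omega((x,y),(x',y'))=x\cdot y'-x'\cdot y. \]
Vectors $a,b$ are \emph{orthogonal} if $\omega(a,b)=0$; in particular, each
vector is orthogonal to itself. An \emph{isometry} is a linear bijection that
preserves $\omega$. We need the following case of Witt's theorem.

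\begin{lemma}[Witt, see~\cite{artin}]\label{lemma:witt}
  The isometries act transitively on the non-zero vectors. For each
  $k\in\F_Q$, they act transitively on the ordered pairs $(a,b)$ of linearly
  independent vectors with $\omega(a,b)=k$.
\end{lemma}

The next observation will be used to spread defects evenly over the host graph.

\begin{lemma}\label{lemma:balance}
  Let $V$ be a finite set and let $\xi_1,\dotsc,\xi_R\colon V\to[0,B]$. There
  are permutations $\pi_1,\dotsc,\pi_R$ of $V$ such that the maximum of
  $\sum_r\xi_r\circ\pi_r$ exceeds its average by at most $B$.
\end{lemma}

\begin{proof}
  Add the functions one by one, arranging each in the order opposite to the sum
  of its predecessors. A difference of two values of the new sum is a sum of two
  numbers of opposite signs. By induction, it has absolute value at most $B$.
\end{proof}

Our main tool places one graph in a multipartite random graph, in such a way
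that between any two parts the edges used are nearly independent uniform samples
from the available edges. Its proof is deferred to Section~\ref{sec:core}.

\begin{lemma}\label{lemma:core}
  Let $\alpha,p_0\in(0,1)$ be constants, let $n$ be sufficiently large, and let
  $(U_\lambda)_{\lambda\in\Lambda}$ be disjoint sets of size $N\leq n$. For each
  pair $c=\{\lambda,\lambda'\}$ of labels in $\Lambda$, let $p_c\in[p_0,1]$ and
  let $\Gamma_c$ be a $p_c$-random subset of the $N^2$ edges between $U_\lambda$
  and $U_{\lambda'}$. Assume that these sets are independent, and let $\Gamma$
  be their union.

  Let $H$ be an oriented graph with at most $n^{1+\alpha/8}$ edges, in which
  each vertex $x$ has a label $\lambda(x)\in\Lambda$. Let $E_c$ be the set of
  edges whose ends have the pair of labels $c$, and write $p_e=p_c$ for
  $e\in E_c$. Assume that
  \begin{enumerate}[(H1)]
    \item distinct vertices at distance at most two in the underlying graph have
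      different labels;
    \item each label is used at most $N-n^{1-\alpha/4}$ times;
    \item for each vertex, the product of $p_e$ over its out-edges is at least
      $n^{-1+\alpha}$.
  \end{enumerate}
  Then one can define, jointly with $\Gamma$, a random injection $f$ on $V(H)$
  with $f(x)\in U_{\lambda(x)}$ and random edges $(Y_e)_{e\in E(H)}$ such that,
  for every $c$,
  \begin{enumerate}[(1)]
    \item conditionally on $\Gamma$, the $Y_e$ with $e\in E_c$ are independent
      and uniformly distributed on $\Gamma_c$;
    \item the expected number of $e\in E_c$ with $f(e)\neq Y_e$ is at most
      $n^{1-\alpha/20}+2|E_c|^{3/2}N^{-1/2}$.
  \end{enumerate}
  If $\Gamma_c$ is empty, then $Y_e$ is a dummy symbol for $e\in E_c$.
\end{lemma}

No independence between different pairs $c$ is claimed in~(1). We will
compensate for this by making sure that two applications of the lemma to
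different random graphs have at most one pair of parts in common.

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $\epsilon\leq1/2$, that some $G_i$ has an edge, and that
$d\leq\Delta$. Since $dw(1/\Delta)\leq1$, we may also assume that
$\rho\geq1/\Delta$. Let $\ell:=\lceil300/\epsilon^2\rceil$ and $h:=2\ell+3$, and
choose a prime $Q\in[10\ell^2\Delta,20\ell^2\Delta]$. Let $X$ be the set of
non-zero vectors in $\F_Q^h\times\F_Q^h$ and let $m:=|X|=Q^{2h}-1$. Then $m$ is
larger than each of $\Delta$, $Q$, $\ell$, and $10^6$, and it is at most a power
of $\Delta$ whose exponent depends only on $\epsilon$. Choose primes
$R\in[m^{11},2m^{11}]$ and $M\in[m^{71},2m^{71}]$, and set
\[ \mu:=m^{-10},\quad \sigma:=m^{-30},\quad \eta:=m^{-300},\quad L:=m^{70},\quad
   N:=\Big\lfloor\frac{n}{mRLM}\Big\rfloor. \]
Separability implies $\Delta^C\leq n$. By taking $C$ large, we can therefore
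ensure that $\Delta^{-C}\leq\eta^2$ and that $m$ is at most an arbitrarily small
power of $n$, depending on $\epsilon$. In particular, every expression
$m^{O(1)}n^{-c}$ below, with $c=c(\epsilon)>0$, tends to zero. Note that
$N\geq n/(5m^{153})$.

Delete all isolated vertices from the $G_i$. What remains of each graph is
$(\eta,\eta n)$-separable: either it has at most $\eta n$ vertices, or its
separator, of size at most $\eta^2n$, contains at most an $\eta$-fraction of
them. This property and the degree conditions are preserved by disjoint unions,
so we may merge graphs until at most one has order at most $n/2$. All other
graphs then have more than $n/4$ edges, whence $t\leq2n$. Finally, add isolated
vertices until each graph has order $n$. For each $i$, fix
\begin{itemize}
  \item a set $S_i$ of at most $\eta n$ vertices such that the components of
    $G_i-S_i$ have order at most $\eta n$;
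  \item an orientation of $G_i$ as in Lemma~\ref{lemma:hakimi};
  \item a proper colouring $\chi$ of $G_i$ with elements of $\F_Q$.
\end{itemize}

After dividing up $K_n$ and assigning the vertices of the $G_i$ to its blocks,
we proceed in three phases. Phase~I packs the graphs $G_i-D_i$, where the sets
$D_i$ of \emph{deferred} vertices are small on average. Phase~II makes every
$D_i$ small and distributes the resulting defects evenly over $K_n$. Phase~III
embeds the deferred vertices.

\subsection{Preparations}

Partition $V(K_n)$ into $mR$ \emph{parts} $V_{a,y}$, where $a\in X$ and
$y\in\F_R$, whose sizes differ by at most one. The sets $V_a:=\bigcup_yV_{a,y}$
are the \emph{clusters}. We often identify $V_a$ with the vector $a$. The
\emph{colour} of a pair $a,b\in X$, and of each edge between $V_a$ and $V_b$, is
the integer $k\in\{0,\dotsc,(Q-1)/2\}$ with $\omega(a,b)=\pm k$. Edges of colour
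$0$, which include all edges inside clusters, are \emph{reserved}. Each non-zero
colour is taken by $m(m+1)/Q\geq m^2/Q$ unordered pairs of clusters.

Let $\Lambda:=X\times[L]$ be the set of \emph{labels}. In each part $V_{a,y}$,
choose $LM$ disjoint \emph{blocks} $U(\lambda,y,y')$ of size $N$, one for each
$\lambda\in\{a\}\times[L]$ and $y'\in\F_M$. A \emph{cell} is the set of $N^2$
edges between two blocks in non-orthogonal clusters.

Set $q:=(Q-1)/2-\ell$ and $M':=\lfloor M/q\rfloor\geq m^{70}$. The elements
$z\in[qM']$, which we regard as distinct elements of $\F_M$, are called
\emph{rounds}. The \emph{stage} of round $z$ is $s=\lceil z/M'\rceil\in[q]$. Fix
injections $a\mapsto\hat a$ from $X$ to $\F_R$ and $\lambda\mapsto\hat\lambda$
from $\Lambda$ to $\F_M$. Given a round $z$ and elements $r,r''\in\F_R$ and
$z',z''\in\F_M$, the \emph{window} $W(r,r'';z,z',z'')$ of round $z$ consists of
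the blocks
\[ U\big(\lambda,\ r\hat a+r'',\ z\hat\lambda^2+z'\hat\lambda+z''\big),
   \qquad\lambda=(a,\iota)\in\Lambda. \]
Its cells are the cells between two of these blocks. Windows have the following
properties.
\begin{enumerate}[(W1)]
  \item Each cell lies in exactly one window of each round.
  \item Two different windows have at most one cell in common.
  \item Different windows with the same $r,z,z'$ have no block in common.
\end{enumerate}
Indeed, (W1) is linear interpolation and (W3) is immediate. For (W2), if the
linear polynomials differ, then all common blocks lie in one cluster. If the
quadratic polynomials differ, then there are at most two common blocks.

Next we specify which fraction of each cell may be consumed in each round. For a
round $z$ of stage $s$ and a colour $k\neq0$, put
\[ \theta(s,k):=\mathbf 1[s\leq k<s+\ell]+\frac1q,\qquad
   \beta(z,k):=\frac{\rho(1+2/\ell)}{\ell M'}\,\theta(s,k), \]
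and let $p(z,k):=1-\sum_{y<z}\beta(y,k)$, where the sum is over rounds. Thus the
cells of colour $k$ are filled almost entirely during the $\ell$ stages ending
with stage $k$. We have $m^{-74}\leq\beta(z,k)\leq m^{-70}$. For
$0\leq o<\ell$, define
\[ \gamma_o:=-\ln\Big(1-\rho\,\frac{\ell-o+4}{\ell}\Big)\leq\ln(2/\epsilon). \]
If $k=s+o$, then the indicator in $\theta(\cdot,k)$ is non-zero in at most
$\ell-o$ of the stages up to $s$. For arbitrary $k$, it is non-zero in at most
$\ell$ stages. Since $(1+2/\ell)(\ell-o+1)\leq\ell-o+4$, it follows that
\begin{equation}\label{eq:price}
  p(z,s+o)\geq\exp(-\gamma_o)\qquad\text{and}\qquad
  p(z,k)\geq\exp(-\gamma_0)\geq\epsilon/2\quad\text{for all }k\neq0.
\end{equation}

Finally, we need a configuration of clusters that spans the colours being filled
in stage $s$. For $j,j'\in[\ell]$, let $o(j,j')\in\{0,\dotsc,\ell-1\}$ be the
residue of $j+j'$ modulo $\ell$. Writing $\mathbf v_1,\dotsc,\mathbf v_h$ for
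the standard basis of $\F_Q^h$, define
\[ u_s(j,\tau):=\Big(\mathbf v_j,\ \tau\mathbf v_j+
   \sum_{j'<j}\big(s+o(j,j')\big)\mathbf v_{j'}\Big)\in X
   \qquad(j\in[\ell],\ \tau\in\F_Q). \]
Then
\begin{equation}\label{eq:template}
  \omega\big(u_s(j',\tau'),u_s(j,\tau)\big)=
  \begin{cases} s+o(j,j')&\text{if }j'<j,\\ \tau-\tau'&\text{if }j'=j.\end{cases}
\end{equation}
All these vectors lie in the $2\ell$-dimensional space $A_0$ spanned by the
$(\mathbf v_j,0)$ and $(0,\mathbf v_j)$ with $j\leq\ell$. The vector
$b_0:=(\mathbf v_h,0)$ is orthogonal to $A_0$ and does not lie in it.

\subsection{Assigning vertices to blocks}

Make the following choices independently and uniformly at random:
\begin{itemize}
  \item for each $i\in[t]$, a round $z_i$ and elements $r_i\in\F_R$ and
    $z_i'\in\F_M$;
  \item for each component $P$ of each $G_i-S_i$, an isometry $g_P$ and elements
    $r_P\in\F_R$, $z_P\in\F_M$, and $\kappa_P\in\F_Q\setminus\{0\}$;
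  \item for each vertex $x$ of each $G_i-S_i$, elements $j(x)\in[\ell]$ and
    $\iota(x)\in[L]$.
\end{itemize}
Let $s$ be the stage of $z_i$. We assign a component $P$ of $G_i-S_i$ to the
window $W(r_i,r_P;z_i,z_i',z_P)$. A vertex $x\in P$ is assigned to the block of
this window with label
\[ \lambda(x):=(a(x),\iota(x)),\qquad\text{where}\quad
   a(x):=g_P\big(u_s(j(x),\kappa_P\chi(x))\big). \]

Consider an edge $xy$ of $P$. By~\eqref{eq:template}, the pair $a(x),a(y)$ has
colour $s+o(j(x),j(y))$ if $j(x)\neq j(y)$, and it has a uniformly random
non-zero colour otherwise. So $xy$ is assigned to a cell. Define the \emph{cost}
of $xy$ to be $\gamma_{o(j(x),j(y))}$ in the first case and $\gamma_0$ in the
second. By~\eqref{eq:price}, if the cell of $xy$ has colour $k$, then
\begin{equation}\label{eq:cost}
  -\ln p(z_i,k)\ \text{ is at most the cost of }xy.
\end{equation}

Call $G_i$ \emph{flexible} if for every ordered pair $(a,b)$ of linearly
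independent orthogonal vectors there are at least $n/(2m^2)$ vertices $x$ of
$G_i-S_i$ such that $a(x)=a$ and $g_P(b_0)=b$, where $P$ is the component of
$x$. Let $D_i$ consist of the following vertices:
\begin{enumerate}[(D1)]
  \item all of $S_i\cup N_{G_i}(S_i)$;
  \item each vertex whose out-edges in $G_i-S_i$ cost more than
    $(1-\epsilon/4)\ln n$ in total;
  \item each vertex $x$ such that $\iota(x)=\iota(y)$ for some $y\neq x$ at
    distance at most two from $x$ in $G_i-S_i$;
  \item for each block to which more than $(1-\sigma)N$ vertices of $G_i$ are
    assigned, all but $\lfloor(1-\sigma)N\rfloor$ of them;
  \item all of $V(G_i)$, if $G_i$ is not flexible.
\end{enumerate}

For a cell $c$ of a window $W$, let $\load(W,c)$ be the number of edges of all
the graphs $G_i-S_i$ that are assigned to $c$ and whose component is assigned to
$W$. For an edge $e$ of $G_i-S_i$, let $\load(e)$ be the number of edges of this
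one graph that are assigned to the same cell as $e$.

\begin{claim}\label{claim:assign}
  With positive probability, the following statements hold.
  \begin{enumerate}[(A1)]
    \item For each $r\in\F_R$ there are at most $3n/R$ indices $i$ with $r_i=r$.
    \item If $W$ is a window of round $z$ and $c$ is a cell of $W$ of colour
      $k$, then $\load(W,c)\leq(1-\frac1{2\ell})\beta(z,k)N^2$.
    \item $\sum_i|D_i|+\sum_e\sqrt{\load(e)/N}\leq m^{-29}n^2$, where $e$ ranges
      over the edges of all the graphs $G_i-S_i$.
  \end{enumerate}
\end{claim}

\begin{proof}
  Since $t\leq2n$, (A1) holds a.a.s.\ by Lemma~\ref{lemma:chernoff}.

  For (A2), let $s$ be the stage of $z$ and consider one edge. Its component is
  assigned to $W$ with probability $1/(qM'R^2M^2)$. Given this, the edge
  receives colour $k$ with probability at most $\theta(s,k)/\ell$. By
  Lemma~\ref{lemma:witt}, its pair of clusters is then uniform among the pairs
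  of colour $k$. The two values of $\iota$ are right with probability $L^{-2}$.
  Using $n\leq(N+1)mRLM$ and $Q/(2q)\leq1+1/(3\ell)$, we get
  \[ \e\load(W,c)\leq\frac{\rho n^2}{2}\cdot
     \frac{\theta(s,k)\,Q}{\ell qM'(mRLM)^2}
     \leq\Big(1-\frac1\ell\Big)\beta(z,k)N^2. \]
  Different graphs contribute independently, and each contributes at most
  $\Delta n$. Hence the bound in (A2) fails with probability at most
  $\exp(-n/m^{O(1)})$. There are $m^{O(1)}$ pairs $(W,c)$, so (A2) holds a.a.s.

  We now show that $\e|D_i|\leq4\sigma n$. The set in (D1) has size at most
  $(\Delta+1)\eta n$, and a vertex satisfies (D3) with probability at most
  $\Delta^2/L$.

  For (D2), fix $x$ and condition on $j(x)$. The costs of the out-edges of $x$
  are then independent. The function $y\mapsto-\ln(1-\rho y)$ has derivative at
  most $2\rho/\epsilon$ on $[0,1+4/\ell]$, so each cost has expectation at most
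  \[ \frac1\ell\sum_{o=0}^{\ell-1}\gamma_o+\frac{\gamma_0}{\ell}
     \leq w(\rho)+\frac{10\rho}{\epsilon\ell}+\frac{4\rho}{\epsilon\ell}
     \leq\Big(1+\frac{\epsilon}{10}\Big)w(\rho). \]
  There are at most $d/2+1$ out-edges, so their expected total cost is at most
  $(1-\epsilon/3)\ln n$. Lemma~\ref{lemma:chernoff} with $B=\ln(2/\epsilon)$
  shows that $x$ satisfies (D2) with probability at most
  $n^{-c(\epsilon)}\leq\sigma$.

  For (D4) and (D5), condition on $r_i,z_i,z_i'$. The components of $G_i-S_i$
  are then assigned independently, and each vertex goes to a uniformly random
  block. The number of vertices assigned to a given block thus has mean at most
  $N+1$ and variance at most $\eta n(N+1)$. Its expected excess over
  $\lfloor(1-\sigma)N\rfloor$ is at most
  $\sigma N+2+\sqrt{\eta n(N+1)}\leq2\sigma N$. So (D4) contributes at most
  $2\sigma n$ in expectation. By Lemma~\ref{lemma:witt}, the pair
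  $(a(x),g_P(b_0))$ is uniform among the at most $m^2$ pairs in the definition
  of flexibility. Lemma~\ref{lemma:chernoff} with $B=\eta n$ shows that $G_i$
  fails to be flexible with probability at most $m^2\exp(-m^{297})$. Together
  these bounds give $\e|D_i|\leq4\sigma n$.

  Finally, let $e$ be an edge of $G_i-S_i$. Its component has at most
  $\Delta\eta n$ edges. By (W3), an edge of another component is assigned to the
  same cell with probability at most $2/(RML^2)$. Therefore
  \[ \e\load(e)\leq\Delta\eta n+\frac{2\Delta n}{RML^2}\leq m^{-66}N, \]
  and so $\e\sqrt{\load(e)/N}\leq m^{-33}$. The left-hand side of (A3) thus has
  expectation at most $9m^{-30}n^2$. By Markov's inequality, (A3) holds with
  probability at least $1/2$.
\end{proof}

From now on we fix an outcome that satisfies (A1)--(A3).

\subsection{Phase I: packing most of each graph}

For a window $W$, let $H_{i,W}$ be the subgraph of $G_i-D_i$ induced by the
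vertices whose component of $G_i-S_i$ is assigned to $W$. We call it a
\emph{piece} of $W$. The graph $G_i-D_i$ is the disjoint union of its pieces. By
(W3), different pieces of $G_i$ are assigned to disjoint sets of blocks.

Let $W$ be a window of round $z$. Put $p_c:=p(z,k)$ for each cell $c$ of $W$,
where $k$ is the colour of $c$. Put $p_c:=1$ for the remaining pairs of blocks
of $W$, to which no edges are assigned. Every piece of $W$ then satisfies the
hypotheses of Lemma~\ref{lemma:core} with $\alpha=\epsilon/4$ and
$p_0=\epsilon/2$. Indeed, it has at most $\Delta n\leq n^{1+\alpha/8}$ edges,
(H1) follows from (D3), (H2) from (D4), and (H3) from (D2) and~\eqref{eq:cost}.

We maintain a set $\Gamma_c\subseteq c$ of available edges in every cell $c$,
starting with $\Gamma_c=c$. The windows are processed one at a time, in the
order of their rounds. A window $W$ of round $z$ is processed as follows.
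\begin{enumerate}[(i)]
  \item For each piece of $W$, sample $f$ and $(Y_e)$ from the conditional
    distribution given by Lemma~\ref{lemma:core}, where we condition on the
    current sets $\Gamma_c$ in $W$. Use fresh randomness for each piece.
  \item For each cell $c$ of $W$, of colour $k$ say, list in a fixed order the
    $Y_e$ for all edges $e$ of pieces of $W$ that are assigned to $c$.
    Independently, choose
    $n_c\sim\operatorname{Bin}(|\Gamma_c|,\beta(z,k)/p(z,k))$. Let $B_c$ consist
    of the first $n_c$ distinct edges in the list. If there are fewer, complete
    them to a set of size $n_c$ with uniformly random other edges of $\Gamma_c$.
  \item Remove $B_c$ from $\Gamma_c$, for each cell $c$ of $W$.
\end{enumerate}

\begin{claim}\label{claim:independent}
  When a window $W$ of round $z$ is reached, the sets $\Gamma_c$ for the cells
  $c$ of $W$ are independent, and $\Gamma_c$ is a $p(z,k)$-random subset of $c$,
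  where $k$ is the colour of $c$.
\end{claim}

\begin{proof}
  Consider an earlier window $W'$, of round $y$ say, and condition on the entire
  history before $W'$ is processed. Let $c$ be any one cell of $W'$, of colour
  $k$. By Lemma~\ref{lemma:core}(1), the list for $c$ consists of independent
  uniform elements of $\Gamma_c$. By symmetry, $B_c$ is a uniformly random
  subset of $\Gamma_c$ of size $n_c$. Hence it is a
  $(\beta(y,k)/p(y,k))$-random subset of $\Gamma_c$.

  By (W2), processing $W'$ affects at most one cell of $W$. It therefore acts on
  the cells of $W$ by deleting the available edges of one fixed cell
  independently, with a fixed probability, whatever the history. So the edges in
  the cells of $W$ remain independently available. By (W1), an edge of colour
  $k$ is still available with probability
  $\prod_{y<z}(1-\beta(y,k)/p(y,k))=p(z,k)$.
\end{proof}

Say that an edge $e$ of a piece of $W$, assigned to the cell $c$, \emph{fails}
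if $f(e)\neq Y_e$, or $Y_e$ occurs more than once in the list for $c$, or
$Y_e\notin B_c$. The edges that do not fail have distinct images, since $B_c$ is
removed from $\Gamma_c$ afterwards.

By Claim~\ref{claim:independent}, Lemma~\ref{lemma:core}(2), and (A3), the
expected number of edges with $f(e)\neq Y_e$ is at most
\[ m^{O(1)}n^{2-\alpha/20}+2\sum_e\sqrt{\load(e)/N}\leq\tfrac52\,m^{-29}n^2. \]
Claim~\ref{claim:independent} also gives
$n_c\sim\operatorname{Bin}(N^2,\beta(z,k))$ and
$|\Gamma_c|\sim\operatorname{Bin}(N^2,p(z,k))$. By (A2) and
Lemma~\ref{lemma:chernoff}, with probability at least $1-\exp(-n)$ we have both
$n_c\geq\load(W,c)$ and $|\Gamma_c|\geq\epsilon N^2/4$. The first inequality
puts the whole list in $B_c$. So an edge fails for one of the other two reasons
with probability at most $4\beta(z,k)/\epsilon+\exp(-n)\leq m^{-69}$.

Thus there is an outcome in which at most $3m^{-29}n^2$ edges fail. Fix one, and
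add one end of each failed edge of $G_i$ to $D_i$. The maps of the pieces now
combine to a packing $\{f_i\colon G_i-D_i\to K_n\mid i\in[t]\}$. It uses no
reserved edge, it maps each vertex into its assigned block, and
\begin{equation}\label{eq:deferred}
  \sum_{i\in[t]}|D_i|\leq m^{-28}n^2.
\end{equation}

\subsection{Phase II: spreading out the defects}

The vertices of $K_n$ that will be needed to embed $D_i$ are those of
\[ F_i:=\Coim f_i\cup f_i\big(N_{G_i}(D_i)\setminus D_i\big). \]
Note that $|F_i|\leq(\Delta+1)|D_i|$. The aim of this phase is the following
claim.

\begin{claim}\label{claim:ready}
  There are sets $D_i\subseteq V(G_i)$ of size at most $\mu n$ and a packing
  $\{f_i\colon G_i-D_i\to K_n\mid i\in[t]\}$ with the following properties.
  \begin{enumerate}[(P1)]
    \item Each vertex of $K_n$ lies in at most $\mu n$ of the sets $F_i$, and is
      incident with at most $\mu n$ reserved edges that the packing uses.
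    \item For each $x\in D_i$, the clusters that meet
      $f_i(N_{G_i}(x)\setminus D_i)$ span a space of dimension at most $2\ell$.
    \item For each $i$ and all linearly independent orthogonal vectors $a,b$,
      there are at least $n/(4m^2)$ vertices $x'\notin D_i\cup N_{G_i}(D_i)$
      such that $f_i(x')\in V_a$ and all neighbours of $x'$ are mapped to
      clusters orthogonal to $b$.
  \end{enumerate}
\end{claim}

\begin{proof}
  Start with the packing from Phase~I. If $G_i$ uses an edge between parts
  $V_{a,y}$ and $V_{a',y'}$, then $a\neq a'$ and $y-y'=r_i(\hat a-\hat a')$.
  Hence graphs with different values of $r_i$ never use the same pair of parts.
  For each $r\in\F_R$, we may therefore permute the vertices within each part
  and compose all $f_i$ with $r_i=r$ with this permutation. The result is again
  a packing, and no vertex changes its cluster.

  Apply Lemma~\ref{lemma:balance} to each part, with $\xi_r(v)$ the number of
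  $i$ such that $r_i=r$ and $v\in F_i$. By (A1) and~\eqref{eq:deferred}, we can
  arrange that each vertex lies in at most
  \[ \frac{(\Delta+1)m^{-28}n^2}{\lfloor n/(mR)\rfloor}+\frac{3n}{R}
     \leq\frac{\mu n}{2} \]
  of the sets $F_i$.

  Call $G_i$ \emph{bad} if $|D_i|>\mu n$. By~\eqref{eq:deferred}, at most
  $m^{-18}n$ graphs are bad. We discard their embeddings and replace them one by
  one. For a bad graph $G_i$, distribute components of $G_i-S_i$ greedily among
  the clusters, so that each cluster receives between $(1-\mu/2)n/m-\eta n$ and
  $(1-\mu/2)n/m$ vertices. Redefine $D_i$ as the union of
  $S_i\cup N_{G_i}(S_i)$ and the components left over. Then $|D_i|\leq\mu n$.
  Embed the vertices of $G_i-D_i$ one at a time into their clusters. At each
  step the cluster has at least $m^{-12}n$ vertices not yet used by $G_i$. Only
  bad graphs use edges inside clusters, so at most $\Delta^2m^{-18}n$ of these
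  vertices would lead to a repeated edge. Hence the embedding can be completed.

  The bad graphs increase the two counts in (P1) by at most $\Delta m^{-18}n$,
  so (P1) holds. For (P2), recall that $D_i\supseteq S_i\cup N_{G_i}(S_i)$. So
  the neighbours of $x$ outside $D_i$ all lie in one component $P$ of $G_i-S_i$.
  They are mapped to a single cluster if $G_i$ is bad, and to clusters in
  $g_P(A_0)$ otherwise.

  For (P3), note that $|D_i\cup N_{G_i}(D_i)|\leq(\Delta+1)\mu n\leq n/(4m^2)$.
  If $G_i$ is bad, then every vertex outside this set that is mapped to $V_a$
  qualifies. Otherwise $G_i$ is flexible by (D5), and every vertex $x'$ outside
  this set with $a(x')=a$ and $g_P(b_0)=b$ qualifies, since $g_P(b_0)$ is
  orthogonal to $g_P(A_0)$.
\end{proof}

\subsection{Phase III: embedding the deferred vertices}

Take the sets and the packing from Claim~\ref{claim:ready}. In this phase $f_i$
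always denotes the original map. Let $I:=\F_Q^h\times\{0\}$, and observe that
any two vectors of $I$ are orthogonal. We process the graphs in turn. For $G_i$,
pair the vertices of $D_i$ arbitrarily with those of $\Coim f_i$ and treat the
pairs one by one.

Let $(x,v)$ be the current pair, with $v\in V_b$. The vectors of $I$ that are
orthogonal to $b$ and to the space in (P2) form a space of dimension at least
$h-2\ell-1=2$. Choose a vector $a$ in it that is linearly independent of $b$. We
will select one of the vertices $x'$ given by (P3) for $(a,b)$, move $x'$ to
$v$, and place $x$ at $f_i(x')$. We say that this step \emph{touches} $f_i(x')$
and the images of the neighbours of $x'$. We require that
\begin{enumerate}[(i)]
  \item $x'$ is neither equal nor adjacent to a vertex of $G_i$ that was moved
    earlier;
  \item no other graph uses an edge from $f_i(x')$ to the image of an already
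    placed neighbour of $x$, or from $v$ to the image of a neighbour of $x'$;
  \item none of the vertices to be touched has been touched at least $m^{-5}n$
    times before.
\end{enumerate}

By (i), the vertex $x'$ and its neighbours are still in their original places.
The neighbours of $x$ outside $D_i$ are never moved, and its already placed
neighbours in $D_i$ lie in clusters in $I$. By the choice of $a$ and by (P3),
all the edges in (ii) are therefore reserved. Condition (ii) ensures that we
still have a packing after the step. It remains to show that a suitable $x'$
exists.

Condition (i) excludes at most $(\Delta+1)\mu n$ candidates. A reserved edge at
a vertex $u$ is taken by $G_i$ in this phase only if $u\in F_i$ or $u$ is
touched while $G_i$ is processed. By (P1) and (iii), each vertex is thus always
incident with at most
\[ \mu n+\Delta(\mu n+m^{-5}n+1)\leq2m^{-4}n \]
used reserved edges. So (ii) excludes at most $2\Delta\cdot2m^{-4}n\leq4m^{-3}n$
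candidates. Finally, there are at most $2(\Delta+1)\mu n^2$ touches altogether,
so at most $2(\Delta+1)m^{-5}n$ vertices have been touched $m^{-5}n$ times.
Hence (iii) excludes at most $2(\Delta+1)^2m^{-5}n\leq8m^{-3}n$ candidates.

In total, fewer than $n/(4m^2)$ candidates are excluded. Thus every step can be
carried out, and we obtain a packing of $G_1,\dotsc,G_t$ into $K_n$. \qed

\section{Proof of Lemma~\ref{lemma:core}}\label{sec:core}

Call an injection $f$ on $V(H)$ \emph{admissible} if $f(x)\in U_{\lambda(x)}$
for all $x$. For $F\subseteq E(H)$, write $p(F):=\prod_{e\in F}p_e$. Let $f_0$
be a uniformly random admissible injection, independent of $\Gamma$, and let
$\tilde\Gamma:=\Gamma\cup f_0(H)$. Given $\Gamma$ and $f_0$, choose $f$
uniformly among the admissible injections with $f(H)\subseteq\tilde\Gamma$. This
is the injection in the lemma.

For every graph $G$ and every admissible $g$ with $g(H)\subseteq G$, we have
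\[ \pr[\tilde\Gamma=G\mid f_0=g]=\pr[\Gamma=G]/p(E(H)). \]
The right-hand side does not depend on $g$, so $(f,\tilde\Gamma)$ has the same
distribution as $(f_0,\tilde\Gamma)$. Moreover,
$\pr[\tilde\Gamma=G]=Z(G)\pr[\Gamma=G]$, where
\[ Z(G):=\pr_g[g(H)\subseteq G]/p(E(H)) \]
and $g$ is a uniformly random admissible injection. Hence
$\e[1/Z(\tilde\Gamma)]\leq1$, and Jensen's inequality gives
\begin{equation}\label{eq:Z}
  \e\ln Z(\tilde\Gamma)\geq0.
\end{equation}

Fix a pair $c$ with $b:=|E_c|\geq1$. By (H1), $E_c$ is a matching. Let $T$ be
its vertex set and let $E':=E(H)\setminus E_c$. No edge of $E'$ lies inside $T$,
and (H1) shows that every vertex has at most two neighbours in $T$. For an
admissible injection $\phi$ on $T$, define
\[ Z_\phi(G):=\pr_g\big[g(E')\subseteq G\bigm| g|_T=\phi\big]/p(E'). \]

\begin{claim}\label{claim:second}
  We have $\e\ln Z_{f|_T}(\tilde\Gamma)\leq n^{1-\alpha/8}$.
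\end{claim}

\begin{proof}
  We may replace $f$ by $f_0$. By Jensen's inequality, it is enough to show that
  for each fixed $f_0$, with $\phi=f_0|_T$, the expectation of
  $Z_\phi(\Gamma\cup f_0(H))$ over $\Gamma$ is at most $\exp(n^{1-\alpha/8})$.
  This expectation equals $\e_g[1/p(F)]$, where $g$ is a uniformly random
  admissible extension of $\phi$ and
  \[ F:=\{e\in E'\mid g(e)\in f_0(H)\}. \]

  Regard $F$ as a graph without isolated vertices, and consider a component $J$
  of $F-T$, of order $v$. Let $F_J$ be the set of edges of $F$ that meet $J$. At
  most $2v$ of them go to $T$, so (H3) gives
  \[ \ln(1/p(F_J))\leq v(1-\alpha)\ln n+2v\ln(1/p_0). \]
  For $v\geq4/\alpha$, this is at most $(v-1)(1-\alpha/2)\ln n$. For
  $v<4/\alpha$, the set $F_J$ has bounded size, so $\ln(1/p(F_J))=O(1)$.

  Now select a spanning tree of each $J$ with $v\geq2$, and one edge to $T$ from
  each $J$ with $v=1$. The selected edges form a forest $F'\subseteq F$ in which
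  each tree has at most one vertex in $T$, and the bounds above show that
  \[ 1/p(F)\leq n^{(1-\alpha/2)|F'|}. \]

  Next, fix any forest $F'\subseteq E'$ in which each tree has at most one
  vertex in $T$. Root each tree, at its vertex in $T$ if it has one. Reveal $g$
  on the vertices of $F'$ outside $T$, with parents before children. By (H2),
  each image is uniform on a set of at least $n^{1-\alpha/4}$ vertices. By (H1),
  the graph $f_0(H)$ is a matching between any two sets $U_\lambda$. So once a
  parent has been placed, at most one image of the child puts their edge in
  $f_0(H)$. It follows that $\pr_g[F'\subseteq F]\leq n^{-(1-\alpha/4)|F'|}$.

  Summing over all such forests, we obtain
  \[ \e_g[1/p(F)]\leq\sum_{F'}n^{-\alpha|F'|/4}\leq(1+n^{-\alpha/4})^{e(H)}
     \leq\exp(n^{1-\alpha/8}). \qedhere \]
\end{proof}

Let $\tilde\Gamma_c:=\Gamma_c\cup f_0(E_c)$. Let $\nu$ be the conditional
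distribution of $(f(e))_{e\in E_c}$ given $\tilde\Gamma$, and let $\nu'$ be the
uniform distribution on $(\tilde\Gamma_c)^b$. The tuple $(f(e))_{e\in E_c}$
carries the same information as $f|_T$. There are $(N)_b^2$ admissible
injections $\phi$ on $T$, and those with $\phi(E_c)\subseteq\tilde\Gamma_c$
satisfy
\[ \pr\big[f|_T=\phi\bigm|\tilde\Gamma\big]
   =\frac{Z_\phi(\tilde\Gamma)}{(N)_b^2\,p_c^b\,Z(\tilde\Gamma)}. \]
Consequently,
\[ \e D(\nu\|\nu')=\e\ln Z_{f|_T}(\tilde\Gamma)-\e\ln Z(\tilde\Gamma)
   +b\,\e\ln\frac{|\tilde\Gamma_c|}{p_cN^2}+2\ln\frac{N^b}{(N)_b}. \]
Since $\e|\tilde\Gamma_c|\leq p_cN^2+b$, the third term is at most
$b^2/(p_0N^2)\leq b^2/N$. The last term is at most $2bw(b/N)\leq2b^2/N$.
Together with~\eqref{eq:Z} and Claim~\ref{claim:second}, this gives
\[ \e D(\nu\|\nu')\leq n^{1-\alpha/8}+3b^2/N. \]

Given $\tilde\Gamma$ and $f$, use the coupling of Lemma~\ref{lemma:marton} to
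sample $(\tilde Y_e)_{e\in E_c}$. The distribution of $f$ given $\Gamma$ and
$f_0$ depends only on $\tilde\Gamma$. Hence, conditionally on $\Gamma$ and
$f_0$, the $\tilde Y_e$ are independent and uniform on $\tilde\Gamma_c$. By
Jensen's inequality and $b\leq n$, the expected number of $e\in E_c$ with
$\tilde Y_e\neq f(e)$ is at most
\[ \sqrt{\tfrac b2\big(n^{1-\alpha/8}+3b^2/N\big)}
   \leq n^{1-\alpha/16}+2b^{3/2}N^{-1/2}. \]

Finally, let $Y_e:=\tilde Y_e$ if $\tilde Y_e\in\Gamma_c$, and otherwise let
$Y_e$ be a fresh uniform element of $\Gamma_c$. Then (1) holds. We have
$|\tilde\Gamma_c\setminus\Gamma_c|\leq b\leq N$, and $|\Gamma_c|\geq p_0N^2/2$
with probability $1-o(1/n)$. So the expected number of replaced edges is $O(1)$,
which proves (2). Carrying out this construction separately for each $c$, with
the same $f$, completes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}

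We show that there are more sequences of graphs than there are packings. Choose
a constant $\gamma>0$ with $(1-\gamma)(1+\epsilon/2)>1$, and set
\[ k:=\Delta^2,\qquad b:=\binom k2,\qquad
   s:=\Big\lfloor\frac{(1-\gamma)k\Delta}2\Big\rfloor,\qquad A:=\binom n2. \]
Let $t:=\lfloor\rho A/s\rfloor$, $E:=ts$, and $\rho':=E/A$. The hypothesis gives
$\Delta\geq2\ln n$ and $\rho\geq1/\Delta$. As $\Delta\leq n^{1/3}$, we have
$\rho'=(1-o(1))\rho$. Since $w(x)/x$ extends to a positive continuous function
on $[0,1]$, also $w(\rho')=(1-o(1))w(\rho)$.

Let $\mathcal F$ be the family of graphs on $[k]$ with $s$ edges and maximum
degree at most $\Delta$. In a uniformly random graph on $[k]$ with $s$ edges,
each degree is hypergeometric with mean at most $(1-\gamma)\Delta$. By
Lemma~\ref{lemma:chernoff}, at least half of these graphs belong to
$\mathcal F$. Using $(b)_s\geq b^s\exp(-s^2/b)$, $s^2/b\leq k$, and
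$s!\leq\mathrm es(s/\mathrm e)^s$, we get
\begin{equation}\label{eq:count}
  |\mathcal F|^t\geq\Big(\frac12\binom bs\Big)^t
  \geq\Big(\frac{\mathrm eb}{s}\Big)^E\exp(-2kt).
\end{equation}

A sequence in $\mathcal F^t$ that packs into $K_n$ is determined by $t$
injections from $[k]$ to $V(K_n)$, a set of $E$ edges of $K_n$, and, for each of
these edges, the index of the graph that uses it. There are at most $n^{kt}$
choices for the injections. Fix them, and for each edge $e$ of $K_n$ let $x_e$
be the number of injections whose image contains both ends of $e$. Then
$\sum_ex_e=tb$. The number of ways to make the remaining choices is at most the
elementary symmetric polynomial of degree $E$ in the $x_e$. By Maclaurin's
inequality, this is at most
\begin{align*}
  \binom AE\Big(\frac{tb}{A}\Big)^E
  &\leq(\rho')^{-E}(1-\rho')^{-(A-E)}\Big(\frac{\rho'b}{s}\Big)^E\\
  &=\Big(\frac{\mathrm eb}{s}\Big)^E\exp\big(-Ew(\rho')\big),
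\end{align*}
with the convention $0^0=1$. Comparing with~\eqref{eq:count}, we see that the
proportion of sequences in $\mathcal F^t$ that pack is at most
\[ \exp\big(t\,(k\ln n+2k-sw(\rho'))\big). \]
This is less than $1$, because
$sw(\rho')\geq(1-o(1))(1-\gamma)(1+\epsilon/2)\,k\ln n$. So some sequence in
$\mathcal F^t$ does not pack, and it has $E\leq\rho\binom n2$ edges in total.
\qed

\end{document}
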